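\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\bar k}
\newcommand{\rkn}{\rho_{\rm kn}}
\newcommand{\run}{\rho_{\rm un}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Minimax rates of rank testing in matrix completion}
\author{Claude}
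\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of testing rank at most $k_0$ against rank at most $k$ in the Bernoulli model of matrix completion. The noise is bounded and homoscedastic, and its law is otherwise unknown. We find the minimax separation rate up to constants, for all aspect ratios and all gaps $k-k_0\ge1$, with known and with unknown variance. The sample size only has to make the rate smaller than the trivial one by a logarithmic factor. As a consequence, the lower bound of Carpentier, Klopp, L\"offler and Nickl is tight only for bounded $k_0$. With unknown variance our formula holds, for $m\times m$ matrices, as long as $k/m$ stays below $1/2$. Beyond this point there are infinitely many phase transitions: for bounded $k_0$, $n$ expected observations and $k/m$ between $(r-1)/r$ and $r/(r+1)$, the squared rate is $m^{2-1/(2r)}/n$.
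\end{abstract}

\section{Introduction}
In the Bernoulli model of matrix completion, the information about a matrix $M\in\mathbb R^{m_1\times m_2}$ consists of the pairs $(B_{ij},Y_{ij})$, where
\begin{equation}\label{model}
Y_{ij}=B_{ij}(M_{ij}+\epsilon_{ij}).
\end{equation}
The $B_{ij}$ are i.i.d.\ Bernoulli variables with mean $p=n/(m_1m_2)\le1$, independent of the noise $(\epsilon_{ij})$. Before relying on a fit of rank $k_0$, one would like to know whether the data can exclude a larger rank $k$. The answer also limits the size of honest confidence sets.

Carpentier, Klopp, L\"offler and Nickl \cite{CKLN} discovered that it depends on whether the noise variance is known. Let $\rho^2$ be the mean squared distance per entry from the null hypothesis that a test needs. For known variance they proved $\rho^2\lesssim k_0(m_1+m_2)/n$; a computable confidence set followed in \cite{CKL}. For unknown variance, $m_1=m_2=m$, $k_0=o(k)$ and $k\le m^{1/3}$, their main result \cite[Theorem 5.2]{CKLN} is
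\begin{equation}\label{old}
\rho^2\gtrsim\sqrt k\,m/n .
\end{equation}
They left open whether \eqref{old} is tight.

Our contribution is to determine the rate. We describe it here for square matrices, with $s=k-k_0$ and $\bk=k_0+1$. If $k/m$ stays below $1/2$, then
\begin{equation}\label{new}
\rho^2\asymp\frac{m}{n\log^2(e\bk)}\times
\begin{cases}
s\log^2(e\bk/s)&\text{if }s\le\bk,\\
\bk&\text{if $s\ge\bk$ and the variance is known},\\
\sqrt{s\bk}&\text{if $s\ge\bk$ and the variance is unknown}.
\end{cases}
\end{equation}
Thus \eqref{old} is too small by the factor $\sqrt{\bk}/\log^2(e\bk)$. The threshold $1/2$ is a feature of the problem. For unknown variance, bounded $k_0$ and every integer $r\ge1$ we prove
\begin{equation}\label{stairs}
\rho^2\asymp\frac{m^{2-1/(2r)}}{n}\qquad\text{when}\qquad\frac{r-1}r<\lim\frac km<\frac r{r+1}.
\end{equation}
The reason is that a matrix of such rank can share its first $2r-1$ spectral moments with pure noise, but not its first $2r$. No incoherence or condition number assumption is made.

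The closest analogue of \eqref{new} is the theory of sparsity testing for a Gaussian vector by Carpentier and Verzelen \cite{CV}, who also treat unknown variance. The first line of \eqref{new} parallels the support size rate of Wu and Yang \cite{WY}. Like these authors we use polynomial approximation and moment matching, which go back to \cite{LNS,CL}. Spectral moments have been estimated from samples in \cite{KV}, from noiseless entries in \cite{KO}, and from a fully observed noisy matrix in \cite{TV}, where moment matching also gives lower bounds.

Our tests rest on an exactly unbiased estimator of $\det(I+zMM^T)$ whose relative error does not depend on the spectrum of $M$. It combines three known ideas: multilinearity of expected characteristic polynomials \cite{MSS}, the use of two different copies of the data in a non-symmetric product \cite{BCN}, and second moment bounds through orthogonality of minors \cite{BCG}. The lower bound in \eqref{stairs} moves a randomly rotated spectrum along a path with constant moments and uses the spectral gap of the rotation group. Yang \cite{Yang} used this strategy for linear sketches, and Fathi \cite{Fathi} combined matching moments with iterated Poincar\'e inequalities.

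Section \ref{sec:theory} defines the testing problem, Section \ref{sec:results} states the results and Section \ref{sec:concl} lists what remains open. The proofs are in Sections \ref{sec:proofs} and \ref{sec:aux}.

\subsection{Notation \& assumptions}
We work under the noise assumption of \cite{CKLN}.
\begin{Assumption}\label{noise}
The $\epsilon_{ij}$ are independent, with $\E\epsilon_{ij}=0$, $\E\epsilon_{ij}^2=\sigma^2$ and $|\epsilon_{ij}|\le U$.
\end{Assumption}
We take $m=m_1\le m_2$ and write
\[
d=m_1+m_2,\quad D=\frac n{\sqrt{m_1m_2}},\quad\tau=\frac{\sqrt{m_1m_2}}p,\quad s=k-k_0,\quad\bk=k_0+1,\quad L=\log(e\bk).
\]
Singular values $\sigma_i(A)$ and eigenvalues $\lambda_i(A)$ are listed in decreasing order. The operator, Frobenius and entrywise maximum norms are $\|A\|$, $\|A\|_F$ and $\|A\|_\infty$. The entrywise product is $\circ$, and $\off(A)=A-\diag(A)$. We put $\cA(a,k)=\{A:\|A\|_\infty\le a,\ \rank A\le k\}$. The letters $G,G'$ denote independent $m_1\times m_2$ matrices with i.i.d.\ $N(0,1)$ entries.

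The numbers $a>0$, $U\ge2$ and $\beta,\eps\in(0,1)$ are fixed and known. Positive constants $c,C$, and those implicit in $\asymp$, may depend on them and change from line to line. Throughout, $m$ exceeds a constant $m_0(a,U,\beta,\eps)$.

\section{Minimax theory for rank testing}\label{sec:theory}
The normalised squared distance from $M$ to the matrices of rank at most $k_0$ is
\[
\Delta^2(M)=\frac1{m_1m_2}\sum_{i>k_0}\sigma_i(M)^2 .
\]
\begin{Definition}
Given $\Sigma\subset(0,U]$, consider
\[
H_0:\ M\in\cA(a,k_0),\ \sigma\in\Sigma\qquad\text{against}\qquad H_1:\ M\in\cA(a,k),\ \Delta(M)\ge\rho,\ \sigma\in\Sigma .
\]
The minimax rate is the infimum of all $\rho$ for which some test $\Psi$ satisfies $\sup_{H_0}\E\Psi+\sup_{H_1}\E(1-\Psi)\le\beta$. The suprema include all noise laws allowed by Assumption \ref{noise}. We denote the rate by $\rkn$ if $\Sigma=\{1\}$ and by $\run$ if $\Sigma=(0,U]$.
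\end{Definition}
Since $\Delta^2\le a^2s/k$ on $\cA(a,k)$, both squared rates are trivially at most $a^2s/k$. For an integer $q\ge1$ define
\[
\phi_q=\frac s{L^2}\times\begin{cases}\log^2(e\bk/s)&\text{if }s\le\bk,\\(\bk/s)^{1/q}&\text{if }s\ge\bk,\end{cases}
\qquad\qquad n_q=\frac ks\,\phi_q\sqrt{m_1m_2}\,\log d .
\]
All our squared rates have the form $\phi_q/D$. The condition $n\ge n_q$ says that $\phi_q/D\le s/(k\log d)$. It implies $D\ge\frac12\log d$, because $k\phi_q/s\ge\bk/L^2\ge1/2$.

\section{Bernoulli Model}\label{sec:results}
\subsection{Known error variance}
\begin{Theorem}\label{thm:known}
Let $1\le k_0<k\le(1-\eps)m$ and $n\ge n_1$. Then
\[
\rkn^2\asymp\phi_1\sqrt{m_1m_2}/n .
\]
\end{Theorem}

\subsection{Unknown error variance}
\begin{Theorem}\label{thm:main}
Let $0\le k_0<k\le(1-\eps)m_1m_2/(m_1+m_2)$ and $n\ge n_2$. Then
\[
\run^2\asymp\phi_2\sqrt{m_1m_2}/n .
\]
\end{Theorem}
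In both theorems the upper bound needs only $D\ge\frac12\log d$. For $n<n_q$ the proof gives the lower bound $cs/(k\log d)$, so the trivial bound is then optimal up to the factor $\log d$.

To describe larger ranks, define for $\gamma\in(0,1]$
\[
\kappa_r=1-\Big(\sum_{j=0}^r\gamma^{-j}\Big)^{-1},\qquad r=0,1,2,\dots
\]
These numbers increase from $\kappa_0=0$ to $1$, and $\kappa_r=r/(r+1)$ if $\gamma=1$. The value $\kappa_1=1/(1+\gamma)$ corresponds to the limit on $k$ in Theorem \ref{thm:main}. The next result shows that this limit cannot be raised.

\begin{Theorem}\label{thm:stairs}
Fix $r\ge1$ and $\eta\in(0,1/2)$. Let $m\to\infty$ with $m_1/m_2\to\gamma\in(0,1]$, $k/m\to\kappa\in(\kappa_{r-1},\kappa_r)$, $0\le k_0<k$ and $n\ge n_{2r}$. Then, for large $m$,
\[
c\,m^{-\eta}\,\phi_{2r}\frac{\sqrt{m_1m_2}}n\le\run^2\le C\,\phi_{2r}\frac{\sqrt{m_1m_2}}n ,
\]
with constants that may also depend on $\gamma,\kappa,\eta$. If $k_0=O(1)$ or $k_0\asymp m$, then $\run^2\asymp\phi_{2r}\sqrt{m_1m_2}/n$.
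\end{Theorem}

In \cite{CKLN} separation is measured by $\tilde\Delta^2(M)=\inf_{A\in\cA(a,k_0)}\|M-A\|_F^2/(m_1m_2)$, which also constrains the entries of the approximating matrix. Let $\tilde\rho_{\rm un}$ be the rate for unknown variance with $\tilde\Delta$ in place of $\Delta$.

\begin{Corollary}\label{cor}
The lower bounds of Theorems \ref{thm:main} and \ref{thm:stairs} hold for $\tilde\rho_{\rm un}^2$. The upper bounds hold after adding $Ck_0d/n$. In particular, if $m_1=m_2$, $k_0\le\sqrt k$, $2\le k\le(1-\eps)m/2$ and $n\ge n_2$, then
\[
\tilde\rho_{\rm un}^2\asymp\frac{\sqrt{k\bk}}{\log^2(e\bk)}\,\frac mn .
\]
The rates \eqref{stairs} hold for $\tilde\rho_{\rm un}^2$ as well, provided $n\ge n_{2r}$.
\end{Corollary}
By \cite[Theorem 2.1]{CKLN}, the testing rate also bounds from below the worst case normalised diameter, over matrices of rank $k_0$, of confidence sets that are honest over rank $k$.

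\section{Conclusions}\label{sec:concl}
Not knowing the variance costs nothing when $k-k_0\lesssim k_0$. For larger gaps it changes the exponent $1/q$ in $\phi_q$ from $1$ to $1/(2r)$, where $r$ depends only on the relative rank and the aspect ratio.

Some cases remain open. Theorem \ref{thm:stairs} loses a factor $m^{o(1)}$ when $r\ge2$ and $1\ll k_0\ll m$, and it does not cover the critical ratios $\kappa=\kappa_r$ or $\kappa=1$. For $n<n_q$ a factor of at most $\log d$ separates the bounds in Theorems \ref{thm:known} and \ref{thm:main}; in that window \eqref{old} can be the better lower bound. Finally, we have not determined $\tilde\rho_{\rm un}^2$ when $\phi_q/D$ is of smaller order than the estimation rate $k_0d/n$.

\section{Proofs}\label{sec:proofs}
For a polynomial $P$ let $\|P\|=\max_{[0,1]}|P|$. Markov's inequality states that $\|P'\|\le2(\deg P)^2\|P\|$. For $\ell\ge2$, the Fej\'er polynomial $F_\ell$ of degree $\ell-1$ is defined by
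\[
F_\ell(\sin^2\varphi)=\frac{\sin^2\ell\varphi}{\ell^2\sin^2\varphi}=1-\frac2{\ell^2}\sum_{i,j=1}^\ell\sin^2((i-j)\varphi).
\]
On $[0,1]$ it satisfies
\begin{equation}\label{fejer}
0\le F_\ell(w)\le\min\Big(1,\frac1{\ell^2w}\Big),\qquad c\min(1,\ell^2w)\le1-F_\ell(w)\le2\ell^2w .
\end{equation}
For the lower bound on $1-F_\ell$, use the second formula if $\ell\varphi\le3$ and the first otherwise.

\subsection{Proof of the upper bounds in Theorems \ref{thm:known} and \ref{thm:main}}
\begin{Proposition}\label{prop:upper}
Let $k\le(1-\eps)m$ and $D\ge\frac12\log d$. Then $\rkn^2\le C\phi_1/D$. Suppose in addition that a polynomial $K$ of degree at most $r$ satisfies
\begin{equation}\label{condK}
K(0)=1,\qquad|K(y)|\le\eps^{-1}(1+ky/m)^r\ \ (y\ge0),\qquad\E\tr K(GG^T/m_2)^2\le m-(1+\eps)k .
\end{equation}
Then $\run^2\le C\phi_{2r}/D$, where $C$ and $m_0$ may depend on $r$.
\end{Proposition}
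For $K(y)=1-ky/m$ the expectation in \eqref{condK} equals $m-2k+k^2(d+1)/(m_1m_2)$. So in the setting of Theorem \ref{thm:main}, \eqref{condK} holds with $r=1$ and $\eps/2$ in place of $\eps$. Both upper bounds therefore follow from the proposition.

\begin{proof}
Put $q=1$ if the variance is known and $q=2r$ otherwise. Let $H$ and $C_0$ be as in Lemma \ref{lem:spec}. Put $\theta=t\tau$, where $t\ge2C_0$ is a large constant, and
\[
w_i(A)=\frac{\sigma_i(A)^2}{\theta+\sigma_i(A)^2},\qquad\cM_u(P)=\E\sum_{i=1}^mP\big(w_i(M+uG)\big),\qquad\err(P)=e^{5\deg P}\|P\| .
\]

\textbf{Step I: Estimation of spectral moments.}
Let $R_{ij}=\zeta_{ij}\sqrt{1-p}\,Y_{ij}/p$, with independent Rademacher signs $\zeta_{ij}$. For a trial variance $v\ge0$ define the statistic
\[
\hat f_v(z)=\E_{\zeta,G}\det\Big(I+\frac z\theta\big(Y/p+R+\sqrt vG\big)\big(Y/p-R-\sqrt vG\big)^T\Big).
\]
If $\hat f_v(1)\ne0$, define a linear functional $\hM_v$ on polynomials in $w$ by $\hM_v(1)=m$ and
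\[
\log\frac{\hat f_v(1+y)}{\hat f_v(1)}=\sum_{j\ge1}\frac{(-1)^{j-1}}j\,\hM_v(w^j)\,y^j .
\]
Otherwise put $\hM_v=0$. Let $I_\sigma=[(\sigma^2-2C_0\tau/m_2)_+,\sigma^2]$. We claim that, with probability at least $1-\beta/4$,
\begin{equation}\label{moments}
|\hM_v(P)-\cM_u(P)|\le\err(P)\quad\text{for all $P$ and all $v\in I_\sigma$, where }u=\sqrt{\sigma^2-v}.
\end{equation}
Note that $u^2m_2/\theta\le2C_0/t\le1$ for these $u$.

Let $W,W'=Y/p-M\pm(R+\sigma G)$. For each position $e=(i,j)$,
\[
W_eW'_e=Y_e^2/p-2M_eY_e/p+M_e^2-2\sigma R_eG_e-\sigma^2G_e^2 .
\]
Hence $W_e$, $W'_e$ and $W_eW'_e$ are centred, with second moments at most $C/p$. Lemma \ref{lem:det} applies with $V=C/p$, and its ratio $\varrho$ satisfies $\E|\varrho(A)-1|^2\le C/t$.

Fix $z$ with $|z-1|=1/2$. For real $A$ let $\psi(A)=\sum_i\log(1+z\sigma_i(A)^2/\theta)$, using the principal branch. Put
\[
\bar\psi_u=\E\psi(M+uG'),\qquad Z_u=\psi(M+uG')-\bar\psi_u,\qquad\varrho_u=\varrho(M+uG').
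\]
The function $\det(I+zXX'^T/\theta)$ is affine in each entry of $X$ and in each entry of $X'$. If the pairs $(X_e,X'_e)$ receive independent centred perturbations, its mean therefore depends on them only through the covariance within each pair. So we may replace $(\sqrt vG,-\sqrt vG)$ by $(uG'+\sigma G,uG'-\sigma G)$, and obtain
\begin{equation}\label{identity}
\hat f_v(z)e^{-\bar\psi_u}=\E_{\zeta,G,G'}\big[e^{Z_u}\varrho_u\big].
\end{equation}

Let $\mathbf A$ be the block matrix in \eqref{block}, for which $\|\mathbf A^{-1}\|\le3$. The first two differentials of $\psi$ are $\tr(\mathbf A^{-1}d\mathbf A)$ and $-\tr(\mathbf A^{-1}d\mathbf A\,\mathbf A^{-1}d\mathbf A)$. Thus $\|\nabla\psi\|_F\le6\sqrt{m/\theta}$, and the Hessian has operator norm at most $18/\theta$. Gaussian concentration and the Gaussian Poincar\'e inequality give
\[
\E|e^{Z_u}|^2\le e^{Cu^2m/\theta}\le C,\qquad\E|\partial_uZ_u|^2\le C\Big(\frac m\theta+\frac{u^2m_1m_2}{\theta^2}\Big)\le\frac{Cm}\theta .
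\]
Given $G'$, Lemma \ref{lem:det} shows that $u\mapsto\varrho_u$ is analytic, with $L^2$ norm at most $2$, on the strip $|\operatorname{Im}u|\le\sqrt\theta/(3\|G'\|)$. By Cauchy's estimate, $\E(|\partial_u\varrho_u|\mid G')\le C\|G'\|/\sqrt\theta$. Together these bounds give $\E|\partial_u(e^{Z_u}\varrho_u)|\le C\sqrt{m_2/\theta}$. We integrate in $u$ and use $Z_0=0$ and \eqref{identity} to get
\[
\E\sup_{v\in I_\sigma}\big|\hat f_v(z)e^{-\bar\psi_u}-1\big|\le C/\sqrt t .
\]

The expression inside the modulus is analytic for $\operatorname{Re}z>0$. Take $t$ large. By Cauchy's formula, with probability at least $1-\beta/4$ its modulus is at most $1/2$ for all $v\in I_\sigma$ and $|z-1|\le1/4$. Then $\log(\hat f_ve^{-\bar\psi_u})$ is analytic and bounded by $1$ on that disc. The values of $\psi(A)$ at $z=1+y$ and at $z=1$ differ by $\sum_i\log(1+yw_i(A))$. Comparing Taylor coefficients gives $|\hM_v(w^j)-\cM_u(w^j)|\le j4^j\le8^j$.

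Finally, Bernstein's growth bound $|P(w)|\le(2|2w-1|+1)^{\deg P}\|P\|$ on the circle $|w|=16$ shows that the $j$th coefficient of $P$ is at most $16^{-j}67^{\deg P}\|P\|$ in modulus. Summing over $j\ge1$ proves \eqref{moments}.

\textbf{Step II: The test.}
From now on we work on the event of Step I intersected with that of Lemma \ref{lem:spec}. It has probability at least $1-\beta/2$, and we show that the test below makes no error on it.

If the variance is known, put $\hat v=\sigma^2$. Otherwise let $\hat v$ be the infimum of all $v\ge v_0:=(\lambda_m(H)-C_0\tau)_+/m_2$ such that
\[
\hM_v(Q)\ge(m-k)Q(0)-\err(Q)\quad\text{for every polynomial $Q$ that is non-negative on }[0,1],
\]
with $\hat v=0$ if there is no such $v$. Since $\sigma_m(M)=0$, \eqref{loewner} gives $v_0\in I_\sigma$. By \eqref{moments}, $v=\sigma^2$ satisfies the condition. Hence $\hat v\in I_\sigma$, and by continuity $\hat v$ satisfies the condition too. Write $u=\sqrt{\sigma^2-\hat v}$ and $\delta=u^2m_2/\theta\le1$. Then
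\begin{equation}\label{corank}
\cM_u(Q)\ge(m-k)Q(0)-2\err(Q)\quad\text{whenever $Q\ge0$ on }[0,1].
\end{equation}
By Lemma \ref{lem:smooth}, with probability at least $1-1/m$ over $G$,
\begin{equation}\label{smooth}
w_i(M+uG)\ge c_0\max(w_i(M),\delta)\quad\text{for all }i\le k':=\lceil(1-\eps/2)m\rceil,
\end{equation}
where $c_0\le1$ is a constant.

Let $\ell=2+\lfloor L/(10q)\rfloor$, so that $\ell\asymp L$ and $e^{5q\ell}\le C\sqrt{\bk}$. Let $C_1$, and then $C_2$, be large constants. For $1\le j\le\bk$ put
\[
\xi_j=C_1\frac{\log^2(e\bk/j)}{L^2},\qquad\ell_j=\big\lceil\sqrt{8/\xi_j}\,\big\rceil,\qquad h_j=q+\lceil\log_2(16\bk/j)\rceil .
\]
If $\xi_j\le1$, let $P_j(w)$ be the probability that a binomial variable with parameters $2h_j$ and $1-F_{\ell_j}(w)$ is at least $h_j$. This is a polynomial in $w$, and by \eqref{fejer}
\begin{equation}\label{step}
P_j(w)\le(128w/\xi_j)^{h_j}\ \text{ on }[0,1],\qquad1-P_j\le(4F_{\ell_j})^{h_j}\le2^{-h_j}\ \text{ on }[\xi_j,1].
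\end{equation}
Its degree is at most $CL/\sqrt{C_1}$. The condition $\xi_j\le1$ forces $L\ge\sqrt{C_1}$ and $\log j\ge(1-C_1^{-1/2})L$. For large $C_1$ we therefore have $\err(P_j)+1\le j/8$.

We reject $H_0$ if at least one of the following holds:
\begin{itemize}
\item[(a)] $\lambda_{k_0+1}(H)-\lambda_m(H)>2C_0\tau$;
\item[(b)] $\hM_{\hat v}(P_j)>k_0+j/2$ for some $j\le\bk$ with $\xi_j\le1$;
\item[(c)] $s>\bk$ and $\hM_{\hat v}(1-F_\ell)>C_2L^2\phi_q$.
\end{itemize}

\textbf{Step III: Accuracy of $\hat v$ under $H_0$.}
We show that $\rank M\le k_0$ implies
\begin{equation}\label{delta}
x:=m\ell^2\delta/k\le C(\bk/k)^{1/q}.
\end{equation}
We may assume $\delta>0$, so that $q=2r$. By \eqref{corank} with $Q=F_\ell$ and by \eqref{smooth},
\[
k'\inf_{c_0\delta\le w\le1}(1-F_\ell(w))\le k+C\sqrt k .
\]
The right side is at most $(1-\eps/4)k'$, so the first part of \eqref{fejer} gives $\ell^2\delta\le C$. By the second part, the left side is then at least $cm\ell^2\delta$. Hence $x\le C$.

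Now consider
\[
Q(w)=\big((1-w)F_\ell(w)\big)^{2r}K\Big(\frac w{(1-w)\delta}\Big)^2 .
\]
This is a non-negative polynomial of degree at most $q\ell$ with $Q(0)=1$. By \eqref{condK} and \eqref{fejer}, $\|Q\|\le C(1+1/x)^q\le Cx^{-q}$. For every matrix $A$,
\[
Q(w_i(A))\le\Phi\big(\sigma_i(A)^2/(u^2m_2)\big),\qquad\Phi=\min(K^2,\|Q\|).
\]
The function $\Phi$ has total variation at most $q\|Q\|$. Since $\rank M\le k_0$, the counting functions of the singular values of $M+uG$ and $uG$ differ by at most $k_0$. So \eqref{condK} gives $\cM_u(Q)\le m-(1+\eps)k+qk_0\|Q\|$. Comparing with \eqref{corank} yields $\eps k\le C\bk x^{-q}$, which is \eqref{delta}.

\textbf{Step IV: No rejection under $H_0$.}
Inequality \eqref{loewner} excludes (a). For $i>k_0$ we have $w_i(M+uG)\le\delta\|G\|^2/m_2$, and $\E(\|G\|^2/m_2)^h\le C^h$ for $h\le m_2$. We use \eqref{step}, \eqref{delta}, $\xi_j\ge C_1/L^2$ and $q\le h_j\le m_2$. For large $C_1$,
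\[
\cM_u(P_j)\le k_0+m\Big(\frac C{C_1}\,\frac km\,(\bk/k)^{1/q}\Big)^{h_j}\le k_0+2^{-h_j}\bk\le k_0+j/16 .
\]
This excludes (b). If $s>\bk$, then $k<2s$, and
\[
\hM_{\hat v}(1-F_\ell)\le k_0+Cm\ell^2\delta+C\sqrt{\bk}\le CL^2\phi_q .
\]
This excludes (c) for large $C_2$.

\textbf{Step V: Rejection under $H_1$.}
Suppose $\Delta^2(M)\ge C_3\phi_q/D$ with $C_3$ large. If $\sigma_{k_0+1}(M)^2>8C_0\tau$, then (a) holds by \eqref{loewner}. Otherwise the numbers $w'_j=c_0w_{k_0+j}(M)$ satisfy
\[
T:=\sum_{j\le s}w'_j\ge cD\Delta^2(M)\ge cC_3\phi_q .
\]
If $w'_j\ge\xi_j$ for some $j\le\min(s,\bk)$, then $\xi_j\le1$, and \eqref{smooth} and \eqref{step} give
\[
\cM_u(P_j)\ge(k_0+j)(1-2^{-h_j})-1\ge k_0+7j/8-1 .
\]
So (b) holds.

In the remaining case, the terms with $j\le\min(s,\bk)$ contribute at most $\sum_{j\le\min(s,\bk)}\xi_j\le CC_1\phi_q\le T/2$. Hence $s>\bk$, and the other terms, each at most $\xi_{\bk}=C_1/L^2$, sum to at least $T/2$. By \eqref{fejer} and \eqref{smooth},
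\[
\hM_{\hat v}(1-F_\ell)\ge cL^2T/C_1-C\sqrt{\bk}.
\]
As $L^2\phi_q\ge\bk$, (c) holds for large $C_3$.
\end{proof}

\subsection{Proof of the lower bounds in Theorems \ref{thm:known} and \ref{thm:main}}\label{sec:lower}
Fix a test $\Psi$. We construct two priors that are carried by $H_0$ and $H_1$ up to small probability, and under which the means of $\Psi$ differ by a small amount. Here ``small'' means less than any prescribed constant, for suitable choices of the constants below. This forces the sum of the error probabilities above $\beta$.

For $q\in\{1,2\}$ let $\Theta=k\phi_q/s$ and $D_*=\max(D,\Theta\log d)\ge1$. For every $n$, the separation will be $\Delta^2\ge c\phi_q/D_*$.

\medskip\noindent\textbf{Step I: A family of noise laws.}
Given matrices $X,X'$, let $M_e+\epsilon_e$ take the values $\pm3/2$ with probabilities $(2X'_e\pm3X_e)/9$, and the value $0$ otherwise. Its mean is $X_e$ and its second moment is $X'_e$. If $|X_e|\le1/4$ and $3/4\le X'_e\le5/4$, all three probabilities are at least $1/12$ and $|\epsilon_e|\le2$. The mean of $\Psi$ is a polynomial $\Gamma(X,X')$, which is affine in each pair $(X_e,X'_e)$.

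Write $Z^S=\prod_{e\in S}Z_e$, and let $S,T$ range over disjoint sets of positions. At any point of the above region,
\begin{equation}\label{bessel}
\Gamma(X+Z,X'+Z')=\sum_{S,T}c_{S,T}Z^SZ'^{\,T},\qquad\sum_{S,T}(Cp)^{-|S|-|T|}c_{S,T}^2\le1 .
\end{equation}
Indeed, the likelihood ratio is $\prod_e(1+Z_e\varphi_e+Z'_e\varphi'_e)$. The pairs $(\varphi_e,\varphi'_e)$ are independent, centred and bounded, and they vanish if $B_e=0$. So the Gram matrix of the products $\varphi^S\varphi'^{\,T}$ is at most $\diag((Cp)^{|S|+|T|})$. As $c_{S,T}=\E[\Psi\varphi^S\varphi'^{\,T}]$, Bessel's inequality gives \eqref{bessel}.

Put $a'=\min(a,1/4)$. Call $(M,v)$ \emph{admissible} if $\|M\|_\infty\le a'$ and $3/4\le v\le9/8$. Then $g(M,v)=\Gamma(M,M\circ M+v)$ is the mean of $\Psi$ in a model with matrix $M$ and variance $v$; scalars are added entrywise. Replacing $\varphi_e$ by $\varphi_e+2M_e\varphi'_e$ gives
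\begin{equation}\label{expansion}
g(M+Z,v+v')=\sum_{S,T}c_{S,T}\prod_{e\in S}Z_e\prod_{e\in T}(Z_e^2+v'),
\end{equation}
with new coefficients $c_{S,T}=c_{S,T}(M,v)$ that again obey the bound in \eqref{bessel}.

\medskip\noindent\textbf{Step II: The effect of one or two spikes.}
Let $(M,v)$ be admissible and let $\mathbf u,\mathbf v,\mathbf u',\mathbf v'$ be independent Rademacher vectors. For $x,x'\ge0$ put
\[
Z=\sqrt x\,\mathbf u\mathbf v^T+\sqrt{x'}\,\mathbf u'\mathbf v'^T,\qquad h(x,x')=\E g(M+Z,v-x-x').
\]
By sign symmetry $h$ is a polynomial in $(x,x')$. We claim that its homogeneous parts satisfy
\begin{equation}\label{spike}
h_1=0,\qquad|h_j(x,x')|\le2\big(CD_*(x+x')\big)^j .
\end{equation}
Let $Z'=Z\circ Z-x-x'=2\sqrt{xx'}(\mathbf u\circ\mathbf u')(\mathbf v\circ\mathbf v')^T$. Then $h_j$ is the mean of the terms of \eqref{expansion} with $|S|+2|T|=2j$. Distinct entries of $Z$ are uncorrelated and $Z'$ is centred, so $h_1=0$.

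By homogeneity it suffices to show $|h_j|\le2$ when $x+x'=c/D_*$. Let $(\tilde Z,\tilde Z')$ be an independent copy of $(Z,Z')$. By the Cauchy--Schwarz inequality,
\[
h_j^2\le\E\prod_e\big(1+CpZ_e\tilde Z_e+CpZ'_e\tilde Z'_e\big)\le\E\exp\Big(Cp\sum_e(Z_e\tilde Z_e+Z'_e\tilde Z'_e)\Big),
\]
where the factors are positive for small $c$. The exponent is a sum of five terms $b\zeta\zeta'$. In each of them $|b|\le Cc$, and $\zeta,\zeta'$ are independent Rademacher sums normalised to variance one. Since $\E e^{5b\zeta\zeta'}\le(1-25b^2)^{-1/2}$, H\"older's inequality proves \eqref{spike}.

\medskip\noindent\textbf{Step III: The form of the priors.}
Let $J=\lceil L\rceil+1$ and $\lambda=c_2/D_*$, where the small constant $c_2$ is chosen last. We take
\[
M=\sum_\iota\sqrt{\lambda x_\iota}\,\mathbf u_\iota\mathbf v_\iota^T ,
\]
with at most $k$ terms, independent Rademacher vectors and independent sizes $x_\iota$.

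An $N\times k$ Rademacher matrix with $k\le(1-\eps)N$ has least singular value at least $c\sqrt N$ with probability at least $1-2e^{-cN}$ \cite{RV}. Order the sizes decreasingly. Outside an event of small probability we then have
\begin{equation}\label{separation}
\Delta^2(M)\ge c\lambda\sum_{i>k_0}x_{(i)} .
\end{equation}

In both constructions below, a number $k_1\le C\Theta^2$ of the sizes have a law $\nu_0$ under the null prior and $\nu_1$ under the alternative prior. These laws live on $[0,1]$ and have means at most $C\Theta/k_1$. There is at most one further size, and it is at most $41$. We pass from one prior to the other by changing one $\nu_0$ into $\nu_1$ at a time.

At each of these $k_1$ steps, Chernoff's bound gives $\sum x_\iota\le C'\Theta$ outside probability $e^{-C'\Theta/2}$, for any large $C'$. In that case $\lambda\sum x_\iota\le C'c_2/\log d$, and Hoeffding's inequality gives $\|M\|_\infty\le a'/2$ outside probability $d^{-3}$. The same holds if one or two spikes are left out. Putting them back with any sizes up to $41$ keeps the parameter admissible. Setting $g=0$ at inadmissible parameters thus causes a total error of at most $Ck_1(e^{-C'\Theta/2}+d^{-3})$. This is small, and we omit it below.

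\medskip\noindent\textbf{Step IV: Known variance.}
Here $q=1$, $k_0\ge1$ and the variance is always $1$. Let $c_1$ be a small constant.

If $k_0<1/c_1$, then $\phi_1\le C$. In this case we simply use the $k_0+1$ deterministic sizes $(2,0,1,\dots,1)$ and $(1,1,\dots,1)$. For small $c_2$ they are admissible, and \eqref{spike} and \eqref{separation} give the result.

Otherwise put
\[
s'=\min(s,\lfloor c_1k_0\rfloor),\qquad k_1=k_0+s'-1,\qquad\sqrt\xi=\frac{\log(k_1/s')}{18J}\le\frac1{18}.
\]
Then $s'\xi\asymp\phi_1$, $k_1\xi\le C\Theta$ and $k_1\le C\Theta^2$.

Let $P$ have degree at most $3J$, with $|P(x)|\le1+x/\xi$ on $[\xi,1]$. For $\ell=\lceil\xi^{-1/2}\rceil$ we have $|PF_\ell|\le2$ on that interval. The extremal growth of Chebyshev polynomials gives
\[
|P(0)|\le2\Big(\frac{1+\sqrt\xi}{1-\sqrt\xi}\Big)^{3J+\ell-1}\le\Omega:=2e^3\sqrt{k_1/s'} .
\]
By the Hahn--Banach and Riesz theorems there is a signed measure $\nu=\nu^+-\nu^-$ on $[\xi,1]$ with $\int(1+x/\xi)\,d|\nu|\le\Omega$ and $\int P\,d\nu=P(0)$ whenever $\deg P\le3J$. Writing $\|\cdot\|$ for total mass, define
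\[
\nu_0=\frac{\delta_0+\nu^-}\Omega+\Big(1-\frac{\|\nu^+\|}\Omega\Big)\delta_\xi,\qquad\nu_1=\frac{\nu^+}\Omega+\Big(1-\frac{\|\nu^+\|}\Omega\Big)\delta_\xi .
\]
These are probability measures with means at most $2\xi$ and the same first $3J$ moments. Under both priors we add one size $z$ with density $f(z)\propto((z-1)(41-z))^J$ on $[1,41]$. It satisfies $\mathbb P(z\notin[2,40])\le10^{-J}$.

Under the null prior, the number of zero sizes is binomial with mean $k_1/\Omega\ge s'/(2e^3\sqrt{c_1})$. By Chebyshev's inequality it is at least $s'$ up to small probability, and then $\rank M\le k_0$. Under the alternative prior all $k_0+s'$ sizes are at least $\xi$, so \eqref{separation} gives $\Delta^2\ge c\lambda\phi_1$.

Consider the step at which a size $x$ changes its law. Condition on all spikes except those with sizes $x$ and $z$, and substitute $y=x+z$. Up to an error $2\cdot10^{-J}$, the mean of $\Psi$ changes by
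\[
\int_2^{41}\!\!\int f(y-x)\,h^{(y)}\big(\lambda x,\lambda(y-x)\big)\,d(\nu_1-\nu_0)(x)\,dy ,
\]
where $h^{(y)}$ is the function of Step II with $v=1+\lambda y$. For these $y$, $f(y-x)$ is a polynomial of degree $2J$ in $x\in[0,1]$. So the parts $h^{(y)}_j$ with $j\le J$ contribute nothing. By \eqref{spike}, the others contribute at most $(Cc_2)^J$. Since $k_1\le e^J$, the sum over all steps is at most $e^J(2\cdot10^{-J}+(Cc_2)^J)$. This is small, because $J\ge\log(1/c_1)$.

This proves the lower bound in Theorem \ref{thm:known}. Since $\run\ge\rkn$, it also proves the one in Theorem \ref{thm:main} when $s<\bk$.

\medskip\noindent\textbf{Step V: Unknown variance.}
Now $q=2$ and $s\ge\bk$, so $k\le2s$. We take $k_1=k$, the variance $1-\lambda\sum x_\iota$, and $\xi=c_1\sqrt{\bk/k}/J^2$.

Let $P$ lie in the span of $x^2,\dots,x^J$, with $|P(x)|\le1+J^2x$ on $[0,1]$. Then $\|PF_J\|\le2$, $PF_J$ has a double zero at $0$, and $F_J(\xi)\ge1/2$. Applying Markov's inequality twice gives $|P(\xi)|\le CJ^4\xi^2$. As before, there is a signed measure $\nu$ on $[0,1]$ with
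\[
\int x^j\,d\nu=\xi^j\quad(2\le j\le J),\qquad\int(1+J^2x)\,d|\nu|\le Cc_1^2\bk/k .
\]
Define
\[
\nu_0=\frac{\delta_0+\nu^++\|\nu^-\|\delta_0}{1+\|\nu\|},\qquad\nu_1=\frac{\delta_\xi+\nu^-+\|\nu^+\|\delta_0}{1+\|\nu\|}.
\]
Their means are at most $C\xi\le C\Theta/k$. Also $\Theta\ge c\sqrt k$, so Step III applies.

Under the null prior the expected number of non-zero sizes is at most $Cc_1^2\bk$. Hence $\rank M\le k_0$ outside probability $Cc_1^2$. Under the alternative prior, likewise, at most $s/2$ sizes differ from $\xi$ outside probability $Cc_1^2$. Then \eqref{separation} gives $\Delta^2\ge c\lambda s\xi\ge c\lambda\phi_2$.

Given the other spikes, one step changes the mean of $\Psi$ by $\sum_jh_j(\lambda,0)\int x^j\,d(\nu_1-\nu_0)$. The term $j=1$ vanishes by \eqref{spike}. The other terms with $j\le J$ vanish by construction. For $j>J$ the integral is at most $\xi^2+\|\nu\|\le C\bk/k$ in modulus. The sum over all $k$ steps is thus at most $C\bk(Cc_2)^J$, which is small. \qed

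\subsection{Proof of Theorem \ref{thm:stairs}}
Put $q=2r$. Let $\mu$ be the Marchenko--Pastur law with ratio $\gamma$. The spectral distribution of $GG^T/m_2$ converges to $\mu$ in probability, and its expected moments converge too \cite{BS}.

\medskip\noindent\textbf{Step I: The thresholds and the upper bound.}
The monic orthogonal polynomials of $\mu$ are given by $\pi_0=1$, $\pi_1=y-1$ and $\pi_{j+1}=(y-1-\gamma)\pi_j-\gamma\pi_{j-1}$. Thus $\int\pi_j^2\,d\mu=\gamma^j$ and $\pi_j(0)=(-1)^j$. Expanding in this basis gives
\begin{equation}\label{christoffel}
\min\Big\{\int K^2\,d\mu:\ \deg K\le j,\ K(0)=1\Big\}=1-\kappa_j .
\end{equation}
As $\kappa<\kappa_r$, the minimiser for $j=r$ satisfies \eqref{condK} for small $\eps$ and large $m$. Proposition \ref{prop:upper} yields the upper bound.

Next fix $\omega\in(1-\kappa,1-\kappa_{r-1})$ and let $\mathcal L(P)=\int P\,d\mu-\omega P(0)$. By \eqref{christoffel}, $\mathcal L(K^2)>0$ for every non-zero $K$ of degree less than $r$. Clearly $\mathcal L(yK^2)>0$ as well. A functional with these two properties has a Gauss quadrature: on polynomials of degree at most $2r-1$ it agrees with a positive measure having $r$ atoms in $(0,\infty)$. So there is a finitely supported law $\mu'$ on $[0,\infty)$ with $\mu'(\{0\})=\omega$ and the same first $q-1$ moments as $\mu$.

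\medskip\noindent\textbf{Step II: Paths of spectra.}
We begin with a correction device. Fix $J$. Let $y\in\mathbb R^N$, $N\to\infty$, have bounded entries, and let the empirical law of the $y_i^2$ converge to a law with infinite support. Consider
\[
b\in\mathbb R^J\ \longmapsto\ \Big(\frac1N\sum_i\Big(y_i+\sum_{l\le J}b_ly_i^{2l-1}\Big)^{2j}\Big)_{j\le J}.
\]
Its derivative at $0$ is $(2jN^{-1}\sum_iy_i^{2j+2l-2})_{j,l}$. Up to the factors $2j$, this converges to a positive definite Gram matrix. The second derivatives are uniformly bounded near $0$. By the inverse function theorem the map has a Lipschitz inverse on a ball of fixed radius. We can therefore make the first $J$ empirical moments of the $y_i^2$ follow any Lipschitz path that starts at their initial values and stays within a distance $c$ of them. The entries and their speeds remain bounded.

Now let $N=m-o(m)$ and let the limit law be $\mu$. We claim that there is a path $y(t)$, $0\le t\le1$, with $y(0)=y$ such that
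\begin{equation}\label{path}
\begin{gathered}
\|y(t)\|_\infty+\|\dot y(t)\|_\infty\le C,\qquad\sum_iy_i(t)^{2j}\text{ is constant for }j<q,\\
y(1)\text{ has at least }m-k\text{ zero entries}.
\end{gathered}
\end{equation}
Fix an integer $N_0$ with $(1-1/N_0)\omega>1-\kappa$, and a large integer $N_1$. Sort the $y_i^2$ and split the indices into residue classes modulo $N_0N_1$. Each class has limit law $\mu$. Reserve the indices divisible by $N_0$. Move the other classes one after another, linearly, to bounded configurations whose squares have limit law $\mu'$ and a proportion $\omega+o(1)$ of zeros.

A completed move changes the first $q-1$ power sums of the squares by $o(N)$. A move in progress changes them by at most $CN/(N_0N_1)$. For large $N_1$, the correction device applied to the reserved indices cancels these changes exactly. At the end there are at least $((1-1/N_0)\omega-o(1))m\ge m-k$ zeros. This proves \eqref{path}.

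\medskip\noindent\textbf{Step III: Random rotations.}
Let $O_1,O_2$ be independent and Haar distributed on $SO(m_1)$ and $SO(m_2)$. We take singular value decompositions with factors in these groups. One singular value may then carry a sign, which plays no role. Let $\Lambda_t$ be a path of rectangular diagonal matrices with $\|\Lambda_t\|+\|\dot\Lambda_t\|\le Cb$, and put $M_t=O_1\Lambda_tO_2^T$. Haar measure on $SO(N)$ satisfies a Poincar\'e inequality with constant $C/N$ in the Frobenius metric \cite[Chapter 5]{Meckes}. Therefore
\[
\Var f(M_t)\le C(b^2/m)\,\E\|\nabla f(M_t)\|_F^2 .
\]

Let $\Xi$ be a smooth $C$-Lipschitz map into a Euclidean space. Let $\Phi$ be a smooth function with $\|\nabla^j\Phi\|_F\le A$ at all points $\Xi(M_t)$, where $j$ is fixed and $\|\cdot\|_F$ is the Euclidean norm of a tensor. For a given $t$, choose a polynomial $P$ of degree less than $j$ such that $\E\nabla^i(\Phi-P)(\Xi(M_t))=0$ for $1\le i<j$. These equations are solved from the top degree downwards.

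Applying the Poincar\'e inequality $j-1$ times, coordinate by coordinate, gives $\E\|\nabla(\Phi-P)(\Xi(M_t))\|_F^2\le CA^2(b^2/m)^{j-1}$. Since $\|\dot M_t\|_F\le Cb\sqrt m$, we obtain, with $P$ held fixed,
\begin{equation}\label{poincare}
\Big|\frac d{dt}\E(\Phi-P)(\Xi(M_t))\Big|\le CAm\,(b^2/m)^{j/2}.
\end{equation}

We also use an invariance property. Let $P_0$ be a polynomial in the matrix entries of degree at most $2J+1<m$. Then $\E P_0(M_t)$ is a symmetric polynomial in the diagonal entries of $\Lambda_t$, invariant under changing two signs. Each monomial misses a variable, so the polynomial is even in every variable. It therefore depends only on $\tr(\Lambda_t\Lambda_t^T)^l$ for $l\le J$.

Below, $\Gamma$ and $g$ are as in Section \ref{sec:lower}. We fix a smooth odd function $\chi$ with bounded derivatives, $|\chi|\le a'$ and $\chi(x)=x$ for $|x|\le a'/2$. It acts on matrices entrywise.

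\medskip\noindent\textbf{Step IV: The lower bound for $k_0\le m^\eta$.}
Put $v=c_3m^{-1/q}/p$ with $c_3$ small. The condition $n\ge n_q$ gives $v\le Cc_3/\log d$ and $p^q\ge1/m$. Fix a smooth probability density $\varpi$ supported in $[3/4,1]$, and let
\[
\tilde g(X)=\int g(\chi(X),v')\varpi(v')\,dv',\qquad\Phi(X)=\E\tilde g(O_1XO_2^T).
\]
Since $\Gamma$ is affine in each pair of variables,
\[
\E\Phi(\sqrt vG)=\int g\big(0,v'+\E\chi(\sqrt vG_{11})^2\big)\varpi(v')\,dv'\le\sup_{H_0}\E\Psi .
\]

With probability tending to one, \eqref{path} applies to the singular values of $G/\sqrt{m_2}$. Let $b=\sqrt{vm_2}$ and $\Lambda_t=b\diag(y(t))$. The entries of $M_t$ are sub-Gaussian with variance proxy $Cv$. So for each $t$, $\|M_t\|_\infty<a'/2$ outside probability $1/d$. On that event $M_1\in\cA(a,k)$. Moreover $\Delta^2(M_1)\ge v/2$, because $\sum y_i(1)^2=m+o(m)$, the $y_i(1)$ are bounded and $k_0=o(m)$.

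We claim that
\begin{equation}\label{derivative}
\|\nabla^{2q}\Phi(M_t)\|_F\le Cp^q .
\end{equation}
Granting this, apply \eqref{poincare} with $\Xi$ the identity and $j=2q$. The polynomial contributes nothing, by \eqref{path} and the invariance property. Hence $|\Phi(\Lambda_1)-\Phi(\Lambda_0)|\le Cm(pv)^q=Cc_3^q$, which is small. Thus $\run^2\ge v/2\ge cm^{-\eta}\phi_q/D$. For bounded $k_0$ we have $v\asymp\phi_q/D$.

To prove \eqref{derivative}, fix a symmetric unit tensor of order $2q$, and let $\mathcal T$ be its image under the rotation $X\mapsto O_1XO_2^T$. It suffices to show $\E|\langle\nabla^{2q}\tilde g(M_t),\mathcal T\rangle|\le Cp^q$. By \eqref{expansion} and the chain rule, $\|\nabla^{2q}\tilde g\|_F\le C$ everywhere. The event $\|M_t\|_\infty\ge a'/2$ therefore contributes at most $C/d\le Cp^q$.

Outside that event, \eqref{expansion} expresses $\nabla^{2q}\tilde g$ as a linear combination, with bounded coefficients, of the symmetrisations of tensors $A_0,\dots,A_q$. The entry of $A_l$ at
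\[
(f_1,f_1,\dots,f_l,f_l,e_1,\dots,e_{2q-2l}),\qquad\text{all $f_i$ and $e_i$ distinct},
\]
is $\int c_{S,T}\,\varpi$ with $S=\{e_i\}$ and $T=\{f_i\}$. Its other entries are zero. By \eqref{bessel}, $\|A_l\|_F^2\le Cp^{2q-l}$, which settles $l=0$.

For $l\ge1$ we use two projections acting on the first two indices. The first, $\Pi$, keeps the entries whose first two indices agree. The second, $\Pi_0$, projects onto multiples of the identity. Then
\[
\langle A_l,\mathcal T\rangle=\langle\Pi_0A_l,\mathcal T\rangle+\langle A_l,(\Pi-\Pi_0)\mathcal T\rangle .
\]
By \eqref{expansion}, $\sum_{f\notin S\cup T}c_{S,T\cup\{f\}}$ is the derivative of $c_{S,T}$ in the variance. Integrating by parts against $\varpi$ gives $\|\Pi_0A_l\|_F\le C/\sqrt{m_1m_2}\le Cp^q$.

For the second term, let $(o_i)$ be a uniformly random orthonormal basis of $\mathbb R^N$. Every symmetric $X$ satisfies
\[
\E\sum_i(o_i^TXo_i)^2=\frac{2\|X\|_F^2+(\tr X)^2}{N+2}.
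\]
So the rotation average of the projection onto diagonal matrices fixes $I$, and has norm at most $2/N$ on the orthogonal complement of $I$. Now $\Pi$ is the tensor product of two such projections, one for rows and one for columns. Hence $\E\|(\Pi-\Pi_0)\mathcal T\|_F^2\le2/m$. The second term contributes at most $Cp^{q/2}m^{-1/2}\le Cp^q$, which proves \eqref{derivative}.

\medskip\noindent\textbf{Step V: The lower bound for $k_0>m^\eta$.}
If $k_0\ge m^{1-\eta}$, then $\phi_1\ge m^{-\eta}\phi_q$. If $k_0\asymp m$, then $\phi_1\asymp\phi_q$. Theorem \ref{thm:known} covers both cases, since $n_q\ge n_1$. So assume $m^\eta<k_0<m^{1-\eta}$. Fix an integer $J>\max(q,2/\eta)$ and put
\[
v=c_3m^{-\eta}(k_0/m)^{1/q}/p,\qquad b^2=m^{1-\eta}/p .
\]
Then $v\ge cm^{-\eta}\phi_q/D$ and $vm_2=o(b^2)$. The condition $n\ge n_q$ gives $v\le m^{-\eta/2}$.

Let $X$ be a randomly rotated matrix with non-zero singular values $b(1+i/k_0)$, $1\le i\le k_0$, and consider $X+\sqrt vG$. By Weyl's inequality, its $k_0$ largest singular values, divided by $b$, are asymptotically uniform on $[1,2]$. By interlacing, \eqref{path} applies to the others, divided by $\sqrt{vm_2}$.

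Move the smaller singular values along that path. The $j$th power sum of the squared singular values does not change for $j<q$. For $q\le j\le J$ it changes by at most $Cm(vm_2)^j\le Cc_3k_0b^{2j}$. For small $c_3$ we cancel these changes by applying the correction device to the $k_0$ largest singular values. We obtain a path $\Lambda_t$ as in Step III, along which the first $J$ power sums are constant. Its endpoint has rank at most $k$ and $\Delta^2\ge v/2$.

We have $\|\Lambda_t\|_F^2\le Cvm^2$. For every fixed $l$, the $l$th absolute moment of an entry of $M_t$ is at most $C_l(\|\Lambda_t\|_F/m)^l$. Hence $\|M_t\|_\infty<a'/4$ outside an event whose probability decays faster than every power of $m$. The same is true of $X$.

Apply \eqref{poincare} with $\Xi(A)=(\chi(A),\chi(A)\circ\chi(A)+1)$, $\Phi=\Gamma$ and $j=J$. By \eqref{bessel}, $\|\nabla^i\Gamma\|_F\le Cp^{i/2}$ for $i\le J$. So the right side of \eqref{poincare} is at most $Cm^{1-\eta J/2}=o(1)$, and the coefficients of $P$ are bounded by a power of $m$. Up to $o(1)$, uniformly in $t$, the derivative of $\E P(\Xi(M_t))$ therefore equals that of $\E P(M_t,M_t\circ M_t+1)$. The latter is zero by the invariance property. It follows that $\E\Gamma(\Xi(M_t))$ varies by $o(1)$ along the path.

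At $t=1$ this quantity is, up to $o(1)$, the mean of $\Psi$ under a prior on $H_1$. At $t=0$ we also average over the initial spectrum. As $\Gamma$ is affine in each pair of variables, this gives
\[
\E\Gamma(\Xi(X+\sqrt vG))=\E\big[g(X,1+v);\ \|X\|_\infty<a'/4\big]+o(1)\le\sup_{H_0}\E\Psi+o(1).
\]
Hence $\run^2\ge v/2$. \qed

\subsection{Proof of Corollary \ref{cor}}
The lower bounds follow from $\tilde\Delta\ge\Delta$. Let $\hat M$ and $M'$ be best approximations of rank $k_0$ to $Y/p$ and $M$. With $W=Y/p-M$,
\[
\|\hat M-M\|_F^2\le\|M'-M\|_F^2+2\sqrt{2k_0}\,\|W\|\,\|\hat M-M'\|_F .
\]
On the event of Lemma \ref{lem:spec} this gives $\|\hat M-M\|_F^2/(m_1m_2)\le C_4(\Delta^2(M)+k_0d/n)$. We add to (a)--(c) the rejection rule $\tilde\Delta^2(\hat M)>C_4k_0d/n$, which is not triggered under $H_0$.

Let $\tilde\Delta^2(M)\ge C(\phi_q/D+k_0d/n)$ with $C$ large. If $\Delta^2(M)\ge C_3\phi_q/D$, one of (a)--(c) holds. If not, the triangle inequality triggers the new rule. In the special cases listed, $k_0d/n\le C\phi_q/D$. \qed

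\section{Auxiliary results}\label{sec:aux}
\subsection{A determinant with bounded relative variance}
\begin{Lemma}\label{lem:det}
Let $W,W'$ be real $m_1\times m_2$ random matrices such that the pairs $(W_e,W'_e)$ are independent. Suppose that $W_e$, $W'_e$ and $W_eW'_e$ are centred, with second moments at most $V$, $V$ and $V^2$. Let $\theta>0$ satisfy $\alpha:=108V\sqrt{m_1m_2}/\theta\le1/2$. Let $|z-1|\le1/2$ and let $A$ be a complex matrix with $\|\operatorname{Im}A\|\le\sqrt\theta/3$. Then
\[
\varrho(A)=\frac{\det(I+z(A+W)(A+W')^T/\theta)}{\det(I+zAA^T/\theta)}\qquad\text{satisfies}\qquad\E|\varrho(A)-1|^2\le2\alpha .
\]
\end{Lemma}
\begin{proof}
Put
\begin{equation}\label{block}
\mathbf A=\begin{pmatrix}z^{-1}I&A/\sqrt\theta\\-A^T/\sqrt\theta&I\end{pmatrix},\qquad\mathbf W=\frac1{\sqrt\theta}\begin{pmatrix}0&W\\-W'^T&0\end{pmatrix}.
\end{equation}
Since $\operatorname{Re}z^{-1}\ge2/3$, the Hermitian part of $\mathbf A$ is at least $I/3$. So $\|\mathbf A^{-1}\|\le3$, and by Schur complements $\varrho=\det(I+\mathbf A^{-1}\mathbf W)$.

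Let $\mathbf S=\diag(bI,b^{-1}I)$ with $b^4=\sqrt{m_2/m_1}$. Then $\mathbf S\mathbf W\mathbf S=\mathbf W$. Hence $\varrho=\det(I+\mathbf R\mathbf W)$ with $\mathbf R=\mathbf S\mathbf A^{-1}\mathbf S$, and
\[
\|\mathbf R\|_F^2\le9(b^4m_1+2m_1+b^{-4}m_2)\le36\sqrt{m_1m_2}.
\]

The determinant is affine in each $W_e$ and each $W'_e$, so $\E\varrho=1$. The Gram matrix of $(1,W_e,W'_e,W_eW'_e)$ is at most $\diag(1,3V,3V,9V^2)$, which is the Gram matrix for two independent $N(0,3V)$ variables. This order is preserved by tensor products. So $\E|\varrho|^2$ can only increase if all $W_e,W'_e$ are replaced by such variables. By Jensen's inequality it can only increase again if the zero blocks of $\mathbf W$ are filled with independent $N(0,3V/\theta)$ entries.

After these changes, the minors of $\mathbf W$ are orthogonal, and those of order $j$ have second moment $j!(3V/\theta)^j$. The squared moduli of the minors of order $j$ of $\mathbf R$ sum to the $j$th elementary symmetric function of the $\sigma_i(\mathbf R)^2$. This is at most $\|\mathbf R\|_F^{2j}/j!$. The Cauchy--Binet expansion of $\det(I+\mathbf R\mathbf W)$ now gives $\E|\varrho|^2\le\sum_{j\ge0}\alpha^j\le1+2\alpha$.
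\end{proof}

\subsection{An estimator of $MM^T$}
\begin{Lemma}\label{lem:spec}
Let $\|M\|_\infty\le a$, $D\ge\frac12\log d$ and $H=\off(YY^T)/p^2+\diag(YY^T)/p$. There is a constant $C_0$ such that, with probability at least $1-\beta/4$, $\|Y/p-M\|^2\le C_0d/p$ and
\begin{equation}\label{loewner}
\tfrac12MM^T-C_0\tau I\preceq H-m_2\sigma^2I\preceq\tfrac32MM^T+C_0\tau I .
\end{equation}
\end{Lemma}
\begin{proof}
With $W=Y/p-M$ we have
\[
H-m_2\sigma^2I-MM^T=H'+\off(WW^T)+MW^T+WM^T ,
\]
where $H'$ is diagonal with entries $\sum_j(Y_{ij}^2/p-M_{ij}^2-\sigma^2-2M_{ij}W_{ij})$. These are centred, and $\E\|H'\|_F^2\le Cm_1m_2/p\le C\tau^2$.

\emph{The off-diagonal term.} We adapt the comparison argument of Bandeira and van Handel \cite{BvH}. The entries of $X=pW/(2(a+U))$ are centred, with $\E|X_e|^l\le p$ for $l\ge2$. Let $h=2\lceil\log m\rceil$. Expand $\E\tr\off(XX^T)^h$ over closed bipartite walks of length $2h$, and group the walks by their shape, that is, up to relabelling of the vertices. Only walks that use each of their edges at least twice contribute.

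Suppose such a shape has $b_1$ row vertices, $b_2$ column vertices and $b$ edges. Then $b_1+b_2-1\le b\le h$. Also $b\ge2b_2$, since consecutive row vertices differ. With $D_0=\min(D,m)$, the shape contributes at most
\[
m_1^{b_1}m_2^{b_2}p^b\le m^{b_1+b_2}(D/m)^b\le m\,D_0^{b_1+b_2-1}(D/D_0)^h .
\]
Let $N=\lceil D_0\rceil+h\le CD_0$. Let $Z$ be an $N\times N$ matrix with i.i.d.\ entries equal to $2$ and $-1$ with probabilities $1/3$ and $2/3$. They are centred, and all their higher moments are at least $1$. Each shape has at least $ND_0^{b_1+b_2-1}$ labellings in $Z$. The standard sub-Gaussian norm bound therefore gives
\[
\sum_{\text{shapes}}D_0^{b_1+b_2-1}\le N^{-1}\E\tr(ZZ^T)^h\le\E\|Z\|^{2h}\le(CN)^h .
\]
Hence $\E\|\off(XX^T)\|\le CD$, that is, $\E\|\off(WW^T)\|\le C\tau$. Since $pm_2\ge\frac12\log d$, Bernstein's inequality gives $\E\max_i\sum_jW_{ij}^2\le Cm_2/p$. Consequently $\E\|W\|^2\le Cd/p$.

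\emph{The cross term.} Let $Q=M^T(MM^T+\tau I)^{-1/2}$. Then $\|Q\|\le1$, and the rows of $Q$ have norm at most $a\sqrt{m/\tau}\le a\sqrt p$. For every unit vector $x$,
\[
2|x^TWM^Tx|\le\tfrac12x^T(MM^T+\tau I)x+2\|WQ\|^2 .
\]
We use the following consequence of \cite[(1.4), Remark 2.1 and Corollary 2.7]{BrvH}. Let $Z$ be a sum of independent centred $m\times m$ matrices, each of norm at most $R$. Then
\[
\E\|Z\|\le C\Big(\|\E ZZ^T\|^{1/2}+\|\E Z^TZ\|^{1/2}+\|\operatorname{Cov}Z\|^{1/2}\log^{3/2}m+R\log^2m\Big),
\]
where $\operatorname{Cov}Z$ is the covariance matrix of the entries. Take $Z=\sqrt p\,WQ$, with one summand for each $W_{ij}$. Then $\|\E ZZ^T\|$ and $\|\E Z^TZ\|$ are at most $Cm$, while $\|\operatorname{Cov}Z\|$ and $R$ are at most $C$. So $\E\|WQ\|\le C\sqrt{m/p}\le C\sqrt\tau$. These moment bounds imply the lemma for large $C_0$.
\end{proof}

\subsection{Singular values after adding Gaussian noise}
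\begin{Lemma}\label{lem:smooth}
For every $M$ and $u\ge0$, with probability at least $1-1/m$,
\[
\sigma_i(M+uG)\ge c\max(\sigma_i(M),u\sqrt{m_2})\qquad\text{for all }i\le k'=\lceil(1-\eps/2)m\rceil .
\]
\end{Lemma}
\begin{proof}
Assume $u>0$, and let $A$ consist of the first $k''=\lceil(1-\eps/4)m\rceil$ rows of $M+uG$. Let $d_i$ be the distance from row $i$ of $A$ to the span of the other rows. Given those rows, $d_i^2/u^2$ is non-central $\chi^2$ with at least $\eps m_2/4$ degrees of freedom. So $d_i^2\ge\eps u^2m_2/8$ for all $i$, outside probability $me^{-cm}$.

The diagonal entries of $(AA^T)^{-1}$ are the $d_i^{-2}$. This is the negative second moment identity of \cite{TaoVu}, and it gives
\[
(k''-k'+1)\,\sigma_{k'}(A)^{-2}\le\sum_id_i^{-2}\le\frac{8m}{\eps u^2m_2}.
\]
Hence $\sigma_{k'}(M+uG)\ge\sigma_{k'}(A)\ge cu\sqrt{m_2}$. Outside probability $e^{-m/2}$ we also have $\sigma_i(M+uG)\ge\sigma_i(M)-3u\sqrt{m_2}$ for all $i$. The two bounds together prove the lemma.
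\end{proof}

\end{document}
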